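\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lm}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\f}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\w}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Pfaffian of $F_4$ and the intersection form]
{A short proof of the intersection form expression
for the Pfaffian of Appell's system $F_4$}
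\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Appell's system $F_4$, Pfaffian system, twisted cohomology group,
logarithmic form}
\subjclass[2020]{33C65, 58A17}

\begin{document}

\begin{abstract}
Goto, Kaneko and Matsumoto showed that Appell's system $F_4$ becomes,
on a double cover, a logarithmic connection whose residues are multiples
of orthogonal projections for the intersection form of twisted cohomology
groups. We give a short proof of their theorem. The connection is obtained
from two exact forms and the equality of mixed partial derivatives.
The image and the kernel of each residue are orthogonal because they are
spanned by logarithmic forms whose double residues lie at different points.
\end{abstract}
\maketitle

\section{Introduction}
Appell's series $F_4(a,b,c;x)$ solves a system $\cF_4(a,b,c)$ of rank $4$
in two variables, which is regular on
$$X=\{x\in\C^2\mid x_1x_2R(x)\ne0\},\qquad R(x)=(1-x_1-x_2)^2-4x_1x_2.$$
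Euler integrals realize this system as a connection on a bundle of twisted
cohomology groups over $X$. The substitution
$(x_1,x_2)=(y_1(1-y_2),y_2(1-y_1))$ defines a double cover $Y$ of $X$,
which is the complement of five lines in $\C^2$.
The main theorem of Goto, Kaneko and Matsumoto \cite[Theorem 5.2]{GKM}
describes the pull-back $\na_Y$ of the connection. In a suitable frame it is
logarithmic, and its residue along each of the five lines is an explicit
multiple of an orthogonal projection for the intersection form $\cI_c$.

In this paper we give a short proof of that result, stated below as
Theorem \ref{th:main}. The proof in \cite{GKM} reduces seven forms with
double poles to a frame, assembles the connection matrix over $X$, pulls it
back, applies a gauge transformation, and finds the eigenspaces of the
residues. Their orthogonality is then deduced from a relation between the
connection matrix and the $4\times4$ intersection matrix.
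We replace these computations by two observations.

The first concerns the connection. On $Y$, the derivatives of three members
of a frame can be read off from Appell's equations. The derivative of the
fourth, which is the laborious one in \cite{GKM}, is then forced by the
equality of mixed partial derivatives (Theorem \ref{th:Pfaff}).
The second concerns orthogonality. The image and the kernel of each residue
are spanned by logarithmic forms whose poles lie on cycles of rational curves.
The cycles for the image share no node with those for the kernel, so every
term in the residue formula for $\cI_c$ is zero
(Proposition \ref{prop:orth}).
We use no result of \cite{GKM}. Apart from the existence of the cohomology
bundle, we quote only the general Fact \ref{fact}, on which the original
proof also rests.

The substitution goes back to Bailey \cite{B}. Kato \cite{Kat} obtained a
logarithmic Pfaffian system for the pull-back of $F_4$, and
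\cite[\S4.2]{Ad} recalls it together with Haraoka's construction by middle
convolution. Thus the system in Theorem \ref{th:Pfaff} is not new.
Determining residues from orthogonal eigenspaces is the method of
Matsumoto \cite{M2} and of \cite{GKM}. We take the forms $\f_1,\dots,\f_6$
and the compactification from \cite{GKM}, and our two exact forms are among
those listed in Remark 4.3 of that paper. Our argument for orthogonality has a
homological counterpart in the work of Goto and Matsumoto \cite[\S4]{GM},
who use chambers disjoint from the vanishing cycle along $R(x)=0$.

\section{Appell's hypergeometric function $F_4$ and the double cover}
For parameters $a$, $b$, $c=(c_1,c_2)$, put $\g_i=c_i-1$ and
$\theta_i=x_i\pa/\pa x_i$. The system $\cF_4(a,b,c)$ of \cite{ApKa} can be
written as
$$\theta_i(\theta_i+\g_i)F
=x_i(\theta_1+\theta_2+a)(\theta_1+\theta_2+b)F\qquad(i=1,2).$$
As in \cite{GKM}, our only assumption on the parameters is
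\begin{equation}\label{eq:assume}
a_{ij}=a-i\g_1-j\g_2\notin\Z,\qquad b_{ij}=b-i\g_1-j\g_2\notin\Z
\end{equation}
for $i,j\in\{0,1\}$. All our identities are rational in the parameters, so
they also hold when the parameters are indeterminates. Put
$$\lm_0=b_{11},\quad \lm_1=a_{01},\quad \lm_2=a_{10},\quad
\lm_3=-a_{11},\quad \lm_4=-b,$$
$$\ka=\lm_3+\lm_4=\g_1+\g_2-a-b,$$
and note that $\g_i=\lm_i+\lm_3$. Solutions are given by integrating
$u\,ds_{12}/(s_1s_2)$ over twisted cycles \cite{AoKi}, where
$ds_{12}=ds_1\wedge ds_2$ and
$$u=s_1^{\lm_1}s_2^{\lm_2}Q^{\lm_3}L^{\lm_4},\quad
Q=s_1s_2-s_1-s_2,\quad L=1-x_1s_1-x_2s_2.$$

From now on we work over
$$Y=\{y\in\C^2\mid y_1y_2(1-y_1)(1-y_2)\delta\ne0\},\qquad
\delta=1-y_1-y_2,$$
with $x_1=y_1(1-y_2)$ and $x_2=y_2(1-y_1)$. We have $R(x)=\delta^2$ and
\begin{equation}\label{eq:xy}
\begin{aligned}
(1-y_1)(1-y_2)+y_1y_2&=1-x_1-x_2,\\
(1-y_1)(1-y_2)-y_1y_2&=\delta.
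\end{aligned}
\end{equation}
The Jacobian of $y\mapsto x$ is $\delta$, so $x_1,x_2$ are local coordinates
everywhere on $Y$. The whole setting is symmetric under the simultaneous
exchange of the indices $1,2$ of $s_i$, $y_i$ and $c_i$.

\section{Twisted cohomology group and logarithmic forms}
Fix $y\in Y$. Let $\Omega^p$ be the space of regular algebraic $p$-forms on
the affine surface $U_y=\{s\in\C^2\mid s_1s_2QL\ne0\}$. With $\w=d_s\log u$,
$\na=d_s+\w\wedge$ and $\na^\vee=d_s-\w\wedge$, the twisted cohomology groups
are
$$H_y=\Omega^2/\na\Omega^1,\qquad H_y^\vee=\Omega^2/\na^\vee\Omega^1.$$

\begin{fact}\label{fact}
Suppose that $U_y=Z-D$, where $Z$ is a smooth projective surface and $D$ is a
simple normal crossing divisor, and that no residue of $\w$ along a component
of $D$ is an integer.
\begin{itemize}
\item[(i)] {\rm(\cite{EV}; see \cite[\S2.1]{MH}.)}
The dimension of $H_y$ is the Euler number $\chi(U_y)$, and there is a
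canonical isomorphism $\jmath$ from $H_y$ to the twisted cohomology group
with compact support. It defines the intersection form
$\cI_c(\f,\psi)=\int_{U_y}\jmath(\f)\wedge\psi$ on $H_y\times H_y^\vee$.
\item[(ii)] {\rm(\cite{M1}; in this generality \cite[Theorem 2.2]{MH}.)}
If the $2$-forms $\f,\psi$ have at most simple poles along $D$, then
\begin{equation}\label{eq:res}
\la\f,\psi\ra:=\frac{\cI_c(\f,\psi)}{(2\pi\sqrt{-1})^2}
=\sum_{p}\frac{\Res_p\f\,\Res_p\psi}{\alpha_p\beta_p}.
\end{equation}
Here $p$ runs over the nodes of $D$, the numbers $\alpha_p,\beta_p$ are the
residues of $\w$ along the two components through $p$, and $\Res_p$ is the
double residue for a fixed order of these components.
\end{itemize}
\end{fact}

Let $Z$ be the blow-up of $\P^1\times\P^1$ at $(0,0)$ and $(\infty,\infty)$,
with exceptional curves $E_0$ and $E_\infty$. Write $S_i$, $T_i$, $Q$, $L$ for
the proper transforms of $s_i=0$, $s_i=\infty$, $Q=0$, $L=0$.
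The curves $S_1,E_0,S_2,T_1,E_\infty,T_2$ form a hexagon in this order.
The orders of vanishing along its sides are as follows, where $\ell$ is any
linear form in $s_1,s_2$ with two non-zero coefficients.
\begin{equation}\label{eq:orders}
\begin{array}{|c|cccccc|}
\hline
 &S_1&E_0&S_2&T_1&E_\infty&T_2\\
\hline
s_1&1&1&0&-1&-1&0\\
s_2&0&1&1&0&-1&-1\\
\ell&0&1&0&-1&-1&-1\\
Q&0&1&0&-1&-2&-1\\
L&0&0&0&-1&-1&-1\\
\hline
u&a_{01}&a_{00}&a_{10}&b_{10}&b_{11}&b_{01}\\
\hline
\end{array}
\end{equation}
The curve $L$ crosses the hexagon once on each of $S_1,S_2,E_\infty$, and $Q$
crosses it once on each of $T_1,T_2,E_0$. These two curves cross each other at
$$P_1=\Big(\frac1{y_1},\frac1{1-y_1}\Big),\qquad
P_2=\Big(\frac1{1-y_2},\frac1{y_2}\Big),$$
where the Jacobian $\pa(Q,L)/\pa(s_1,s_2)=x_1(s_1-1)-x_2(s_2-1)$ equals
$\delta$ and $-\delta$, respectively. So $D=Z-U_y$ consists of $8$ smooth
rational curves with $14$ nodes. Fact \ref{fact} applies by
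(\ref{eq:assume}), and $\dim H_y=6-(16-14)=4$.

\begin{lemma}\label{lem:cycles}
The polar divisor of each form below is the reduced cycle of curves written
beside it. The double residue is $\pm1$ at the nodes that join consecutive
curves of the cycle, and $0$ at all other nodes of $D$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|l|}
\hline
\f_1=ds_{12}/(s_1s_2)&S_1,E_0,S_2,T_1,E_\infty,T_2\\
\f_2=x_1ds_{12}/(s_2L)&L,S_2,T_1,E_\infty\\
\f_3=x_2ds_{12}/(s_1L)&L,S_1,T_2,E_\infty\\
\f_4=\delta\,ds_{12}/(QL)&L,Q\ \ (\text{via }P_1\text{ and }P_2)\\
\hline
\psi_1=ds_{12}/(s_1Q)&Q,T_2,S_1,E_0\\
\psi_2=ds_{12}/(s_2Q)&Q,T_1,S_2,E_0\\
\tau_1=(x_1s_1-y_1y_2s_2)ds_{12}/(s_2QL)&L,S_2,T_1,Q\ \ (\text{via }P_1)\\
\tau_2=(x_2s_2-y_1y_2s_1)ds_{12}/(s_1QL)&L,S_1,T_2,Q\ \ (\text{via }P_2)\\
\hline
\end{array}
$$
\end{lemma}
\begin{proof}
The form $\f_1$ has a simple pole along each side of the hexagon, so the polar
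divisors are read from (\ref{eq:orders}). For example,
$\tau_1/\f_1=s_1\ell/(QL)$ has orders $1,1,0,0,1,1$. The numerator of $\tau_1$
vanishes at $P_2$, and that of $\tau_2$ at $P_1$. Hence only the listed nodes
can carry a double residue. Each curve of a cycle contains two of them, so by
the residue theorem the double residues of a form agree up to sign.

It remains to find one double residue of each form. For $\f_4$, use the
Jacobian above. Along $S_2$, the forms $-\f_1$ and $\psi_2$ have residue
$d\log s_1$, and the forms $\f_2$ and $-\tau_1$ have residue
$d\log(1-x_1s_1)$. The other three cases follow by symmetry.
\end{proof}

Our $\f_1,\dots,\f_4$ are the forms $\widehat\f_1,\dots,\widehat\f_4$ of
\cite{GKM}.

\begin{proposition}\label{prop:orth}
\begin{itemize}
\item[(i)] With respect to $\la\ ,\ \ra$, we have
$$\{\f_2,\tau_1\}\perp\{\psi_1,\tau_2\},\qquad
\{\f_3,\tau_2\}\perp\{\psi_2,\tau_1\},$$
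$$\f_4\perp\{\f_1,\f_2,\f_3\}.$$
\item[(ii)] The classes of $\tau_1,\f_2,\psi_2,\f_1$ form a basis of $H_y$.
\item[(iii)] We have $\la\f_4,\f_4\ra=2/(\lm_3\lm_4)$. The Gram matrix of
$(\f_2,\tau_1)$ is $\g_1M/(b\,b_{10})$, where
$$M=\begin{pmatrix}\lm_2^{-1}+\lm_0^{-1}&-\lm_2^{-1}\\
-\lm_2^{-1}&\lm_2^{-1}+\lm_3^{-1}\end{pmatrix},\qquad
\det M=\frac{b_{10}}{\lm_0\lm_2\lm_3}\ne0.$$
\end{itemize}
\end{proposition}
\begin{proof}
(i) In each case the two cycles have no node in common.

(ii) Pair these forms with $\f_1,\f_3,\psi_1,\tau_2$. By (i), the resulting
matrix is lower triangular. Each diagonal entry is a single non-zero term of
(\ref{eq:res}), coming from $S_2\cap T_1$, $L\cap E_\infty$, $Q\cap E_0$ and
$S_1\cap T_2$, respectively. So the four classes are independent.

(iii) Each of $P_1,P_2$ contributes $1/(\lm_3\lm_4)$ to $\la\f_4,\f_4\ra$.
The cycles of $\f_2$ and $\tau_1$ are quadrilaterals with opposite sides $L$
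and $T_1$, which give the factor
$\lm_4^{-1}+b_{10}^{-1}=\g_1/(b\,b_{10})$. The remaining sides give $M$, since
the two forms have opposite residues along $S_2$. For the determinant, use
$\lm_0+\lm_2+\lm_3=b_{10}$.
\end{proof}

The sum (\ref{eq:res}) is symmetric, and it depends on $\f$ only through its
class in $H_y$. The same is therefore true of $\psi$. By (ii), we may regard
$\la\ ,\ \ra$ as a symmetric bilinear form on $H_y$.

\section{Pfaffian system on the double cover}
The groups $H_y$ are the fibers of a vector bundle $\cH$ over $Y$, with the
connection $\na_Y\f=u^{-1}d_y(u\f)$. Both are pulled back from $X$.
Let $\na_i$ and $\vt_i$ be the covariant derivatives along $\pa/\pa y_i$ and
$x_i\pa/\pa x_i$. Since they are induced by conjugating these vector fields by
$u$, we have $[\na_1,\na_2]=[\vt_1,\vt_2]=0$. On a form independent of $x$,
the operator $\vt_i$ is multiplication by $bx_is_i/L$. Put
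$$f=\f_1,\quad f_1=\vt_1f=b\f_2,\quad f_2=\vt_2f=b\f_3,\quad
g=\lm_3\lm_4\frac{ds_{12}}{QL}.$$
We first derive Appell's equations in $\cH$.

\begin{lemma}\label{lem:Appell}
For $i,j\in\{1,2\}$, the following hold in $\cH$:
\begin{align}
(\vt_i+\g_i)f&=-\lm_3\psi_i,\label{eq:A1}\\
\vt_j(\vt_i+\g_i)f&=\frac{x_js_j}{s_i}\,g,\label{eq:A2}\\
(\vt_1+\vt_2+b)(\vt_1+\vt_2+a)f&=g.\label{eq:A3}
\end{align}
In particular, $\vt_i^2f=x_ig-\g_if_i$.
\end{lemma}
\begin{proof}
Since $s_1\pa Q/\pa s_1=Q+s_2$, we have
$$\na\frac{ds_2}{s_2}
=\Big(\g_1+\frac{\lm_3s_2}{Q}+\frac{bx_1s_1}{L}\Big)\f_1
=\g_1f+\lm_3\psi_1+f_1.$$
This and its symmetric counterpart give (\ref{eq:A1}). Applying $\vt_j$ gives
(\ref{eq:A2}). As $a=\g_1+\g_2-\lm_3$, we also get
$$(\vt_1+\vt_2+a)f=-\lm_3(\psi_1+\psi_2+\f_1)=-\lm_3\frac{ds_{12}}{Q},$$
and $\vt_1+\vt_2+b$ multiplies the last form by $b/L$.
\end{proof}

The proof is organized around the two sections
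$$h=\vt_1\vt_2f-y_1y_2\,g,\qquad k=\vt_1\vt_2f-(1-y_1)(1-y_2)\,g.$$

\begin{cor}\label{cor:frame}
We have
\begin{gather}
h+\g_2f_1=\lm_3\lm_4\tau_1,\quad h+\g_1f_2=\lm_3\lm_4\tau_2,\quad
h-k=\lm_3\lm_4\f_4,\label{eq:tau}\\
h+k=-abf+(\ka-\g_2)f_1+(\ka-\g_1)f_2.\label{eq:sum}
\end{gather}
Both $(f,f_1,f_2,h)$ and $(\f_1,\dots,\f_4)$ are frames of $\cH$, and their
linear combinations with constant coefficients form the same space $V$.
\end{cor}
\begin{proof}
The relations (\ref{eq:tau}) follow from (\ref{eq:A2}) with $i\ne j$ and from
(\ref{eq:xy}). By (\ref{eq:xy}) we also have
$h+k=2\vt_1\vt_2f-(1-x_1-x_2)g$. Substituting $\vt_i^2f=x_ig-\g_if_i$ into
(\ref{eq:A3}) thus gives (\ref{eq:sum}). Hence the two quadruples have the
same span $V$. By (\ref{eq:A1}) and (\ref{eq:tau}), it contains the basis of
Proposition \ref{prop:orth} (ii).
\end{proof}

\begin{theorem}\label{th:Pfaff}
On $V$, the connection $\na_Y$ equals
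\begin{equation}\label{eq:Pfaff}
\frac{dy_1}{y_1}A_1+\frac{dy_2}{y_2}A_2+\frac{dy_1}{y_1-1}A_3
+\frac{dy_2}{y_2-1}A_4+\frac{dy_1+dy_2}{y_1+y_2-1}A_5,
\end{equation}
where the endomorphisms $A_j$ of $V$ act as follows, with
$\mu_i=(a-\g_i)(b-\g_i)$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|ccccc|}
\hline
 &A_1&A_2&A_3&A_4&A_5\\
\hline
f&f_1&f_2&f_2&f_1&0\\
f_1&-\g_1f_1&h&k&-\g_1f_1&0\\
f_2&h&-\g_2f_2&-\g_2f_2&k&0\\
h&-\g_1h&-\g_2h&\ka k-\mu_2f_2&\ka k-\mu_1f_1&\ka(h-k)\\
k&\ka h-\mu_1f_1&\ka h-\mu_2f_2&-\g_2k&-\g_1k&\ka(k-h)\\
\hline
\end{array}
$$
\end{theorem}
\begin{proof}
The table respects the relation (\ref{eq:sum}), so the $A_j$ are well defined.
Indeed, $A_1$ sends both sides to $(\ka-\g_1)h-\mu_1f_1$, and $A_5$ sends both
to $0$. The other columns arise from the first by exchanging the indices, or
$h$ and $k$, or both.

The row of $f$ says that $\na_Yf=f_1\,d\log x_1+f_2\,d\log x_2$, which is the
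definition of $f_1,f_2$. By Lemma \ref{lem:Appell} and
$dx_1=(1-y_2)dy_1-y_1dy_2$,
\begin{align*}
\na_Yf_1+\g_1f_1\frac{dx_1}{x_1}
&=g\,dx_1+\vt_1\vt_2f\,\Big(\frac{dy_2}{y_2}+\frac{dy_1}{y_1-1}\Big)\\
&=h\frac{dy_2}{y_2}+k\frac{dy_1}{y_1-1}.
\end{align*}
This is the row of $f_1$, and the row of $f_2$ follows by symmetry.

Thus $\na_Y$ minus (\ref{eq:Pfaff}) kills $f,f_1,f_2$, and hence $h+k$.
Let $\xi=\xi_1dy_1+\xi_2dy_2$ be its value on $h$, so that its value on $k$ is
$-\xi$. We must show that the sections $\xi_1,\xi_2$ vanish. The operators
$$N_1=(y_1-1)\Big(\na_1+\frac{\g_1}{y_1}\Big),\qquad
N_2=y_2\Big(\na_2+\frac{\g_1}{y_2-1}\Big)$$
commute, and the row of $f_1$ reads $N_1f_1=k$, $N_2f_1=h$.
Therefore $N_1h=N_2k$. By the definition of $\xi$,
\begin{align*}
N_1h&=\ka k-\mu_2f_2+\frac{y_1-1}{y_1+y_2-1}\,\ka(h-k)+(y_1-1)\xi_1,\\
N_2k&=\ka h-\mu_2f_2-\frac{y_2}{y_1+y_2-1}\,\ka(h-k)-y_2\xi_2.
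\end{align*}
Subtraction leaves $(y_1-1)\xi_1+y_2\xi_2=0$. The same argument with the
indices exchanged gives $y_1\xi_1+(y_2-1)\xi_2=0$. These two equations have
determinant $\delta\ne0$, so $\xi=0$.
\end{proof}

\section{The connection in terms of the intersection form}
Following \cite{GKM}, we define
$$\f_5,\ \f_6=\frac{a\f_1+(\lm_2-\lm_4)\f_2+(\lm_1-\lm_4)\f_3}{\lm_3}\pm\f_4,$$
with the plus sign for $\f_5$. Corollary \ref{cor:frame} shows that, in $V$,
\begin{equation}\label{eq:56}
\f_5=\frac{2h}{\lm_3\lm_4}=2\tau_1+\frac{2\g_2}{\lm_3}\f_2,\qquad
\f_6=\frac{2k}{\lm_3\lm_4}.
\end{equation}
Let $C_1$ and $C_2$ be the Gram matrices of $(\f_2,\f_5)$ and $(\f_3,\f_5)$
for $\la\ ,\ \ra$. By (\ref{eq:56}) and Proposition \ref{prop:orth} (iii),
$C_1$ is $\g_1$ times a matrix that is invertible under (\ref{eq:assume}).
Explicitly,
$$C_1=\frac{\g_1}{b\,b_{11}}
\begin{pmatrix}(a_{10}+b_{11})/(a_{10}b_{10})&2/\lm_3\\
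2/\lm_3&4\g_2/\lm_3^2\end{pmatrix},$$
and $C_2$ is obtained by exchanging $c_1$ and $c_2$. After the factor $\g_i$
is cancelled, $(1-c_i)C_i^{-1}$ is therefore defined for all parameters
satisfying (\ref{eq:assume}), including $c_i=1$.

\begin{theorem}[{\cite[Theorem 5.2]{GKM}}]\label{th:main}
Assume $(\ref{eq:assume})$, and let
$\la\ ,\ \ra=(2\pi\sqrt{-1})^{-2}\cI_c$. For every $\f\in V$,
\begin{align*}
\na_Y\f={}&\frac{dy_1}{y_1}\wedge(1-c_1)
\big(\la\f,\f_2\ra,\la\f,\f_5\ra\big)C_1^{-1}
\begin{pmatrix}\f_2\\ \f_5\end{pmatrix}\\
&+\frac{dy_2}{y_2}\wedge(1-c_2)
\big(\la\f,\f_3\ra,\la\f,\f_5\ra\big)C_2^{-1}
\begin{pmatrix}\f_3\\ \f_5\end{pmatrix}\\
&+\frac{dy_1}{y_1-1}\wedge(1-c_2)
\big(\la\f,\f_3\ra,\la\f,\f_6\ra\big)C_2^{-1}
\begin{pmatrix}\f_3\\ \f_6\end{pmatrix}\\
&+\frac{dy_2}{y_2-1}\wedge(1-c_1)
\big(\la\f,\f_2\ra,\la\f,\f_6\ra\big)C_1^{-1}
\begin{pmatrix}\f_2\\ \f_6\end{pmatrix}\\
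&+\frac{dy_1+dy_2}{y_1+y_2-1}\wedge2(c_1+c_2-a-b-2)
\frac{\la\f,\f_4\ra}{\la\f_4,\f_4\ra}\,\f_4.
\end{align*}
Together with the Leibniz rule, this determines $\na_Y$ on all sections
of $\cH$.
\end{theorem}
\begin{proof}
Fix $y$ and identify $V$ with $H_y$. We show that the five coefficients are
$A_1\f,\dots,A_5\f$. Their matrices in the basis $\f_1,\dots,\f_4$, and those
of the $A_j$, are continuous in the parameters under (\ref{eq:assume}).
So we may assume that $\g_1\g_2\ne0$.

The first coefficient is $-\g_1$ times the orthogonal projection onto
$$W=\C\f_2+\C\f_5=\C f_1+\C h=\C\f_2+\C\tau_1.$$
By Theorem \ref{th:Pfaff}, $A_1$ acts on $W$ as $-\g_1$, and it kills
$$f_1+\g_1f=-\lm_3\psi_1\qquad\text{and}\qquad
h+\g_1f_2=\lm_3\lm_4\tau_2.$$
These two classes span $V$ together with $W$, and they are orthogonal to $W$
by Proposition \ref{prop:orth} (i). Hence the first coefficient is $A_1\f$.
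By symmetry, the second is $A_2\f$.

Let $\rho$ be the reflection of $V$ that fixes $\f_1,\f_2,\f_3$ and sends
$\f_4$ to $-\f_4$. It is an isometry by Proposition \ref{prop:orth} (i), and
it exchanges $h$ with $k$ and $\f_5$ with $\f_6$. The table gives
$A_3=\rho A_2\rho$ and $A_4=\rho A_1\rho$, which settles the third and fourth
coefficients.

Finally, $A_5$ kills $\f_1,\f_2,\f_3$, which are orthogonal to $\f_4$, and it
multiplies $h-k=\lm_3\lm_4\f_4$ by $2\ka=2(c_1+c_2-a-b-2)$. So the fifth
coefficient is $A_5\f$.
\end{proof}

\begin{remark}
The space $W$ is interpreted in \cite{GKM} as a space of forms that vanish as
$y_1\to0$. In the basis $\f_2,\tau_1$ this is visible from the definitions,
since both forms are divisible by $y_1$.
\end{remark}

\begin{thebibliography}{ApKa}

\bibitem[Ad]{Ad}
S.~Adachi,
Asymptotic analysis of the confluent Dotsenko--Fateev system,
preprint (2026), arXiv:2610.16970.

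\bibitem[AoKi]{AoKi}
K.~Aomoto and M.~Kita,
\emph{Theory of Hypergeometric Functions},
Springer, Tokyo, 2011.

\bibitem[ApKa]{ApKa}
P.~Appell and J.~Kamp\'e de F\'eriet,
\emph{Fonctions hyperg\'eom\'etriques et hypersph\'eriques;
polyn\^omes d'Hermite},
Gauthier-Villars, Paris, 1926.

\bibitem[B]{B}
W.~N.~Bailey,
A reducible case of the fourth type of Appell's hypergeometric functions of
two variables,
\emph{Quart. J. Math. Oxford} \textbf{4} (1933), 305--308.

\bibitem[EV]{EV}
H.~Esnault and E.~Viehweg,
Logarithmic de Rham complexes and vanishing theorems,
\emph{Invent. Math.} \textbf{86} (1986), 161--194.

\bibitem[GKM]{GKM}
Y.~Goto, J.~Kaneko and K.~Matsumoto,
Pfaffian of Appell's hypergeometric system $F_4$ in terms of the intersection
form of twisted cohomology groups,
\emph{Publ. Res. Inst. Math. Sci.} \textbf{52} (2016), 223--247.
Our references are to the version arXiv:1502.00795.

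\bibitem[GM]{GM}
Y.~Goto and K.~Matsumoto,
The monodromy representation and twisted period relations for Appell's
hypergeometric function $F_4$,
\emph{Nagoya Math. J.} \textbf{217} (2015), 61--94.

\bibitem[Kat]{Kat}
M.~Kato,
A Pfaffian system of Appell's $F_4$,
\emph{Bull. College Educ. Univ. Ryukyus} \textbf{33} (1988), 331--334.

\bibitem[MH]{MH}
S.-J.~Matsubara-Heo,
Localization formulas of cohomology intersection numbers,
\emph{J. Math. Soc. Japan} \textbf{75} (2023); arXiv:2104.12584.

\bibitem[M1]{M1}
K.~Matsumoto,
Intersection numbers for logarithmic $k$-forms,
\emph{Osaka J. Math.} \textbf{35} (1998), 873--893.

\bibitem[M2]{M2}
K.~Matsumoto,
Pfaffian of Lauricella's hypergeometric system $F_A$,
arXiv:1502.00334.

\end{thebibliography}

\end{document}
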